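\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{Theox}{Theorem}
\renewcommand{\theTheox}{\Alph{Theox}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cY}{\mathcal{Y}}

\title{Euler forms of affine cellular algebras and affine cellularity of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cell chain of an algebra that is finite over its centre is shown to express local Euler forms as sums of squares. The main consequence is that, for generic parameters in characteristic zero, the KLR algebras of a symmetrisable type are all affine cellular exactly in finite types and in untwisted affine type $A$. In every other affine type this fails for all parameters, which disproves a conjecture of Kleshchev, Loubert and Miemietz. In finite global dimension, the same formula gives an asymptotic algebra that is independent of the cell chain up to Morita equivalence. It also gives an affine version of Koenig and Xi's criterion for quasi-heredity, whose unrestricted form is shown to be false.
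\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to find out which KLR algebras are affine cellular, and what finite global dimension implies for a cell chain and its asymptotic algebra. The setting is that of Koenig and Xi \cite{KX12} and of Carvalho, Koenig and Lomp \cite{CKL}.

An affine cellular algebra $A$ has a finite chain of ideals whose layers are matrix rings over commutative algebras $B_j$, with multiplication modified by swich matrices. The product of the unmodified matrix rings is the asymptotic algebra $\hat A$. KLR algebras are a principal source of examples, and they motivate the results on cell modules in \cite{CKL}. Kleshchev, Loubert and Miemietz \cite{KLM} proved that those of finite type $A$ are graded affine cellular, and conjectured the same for all types. Kleshchev and Loubert \cite{KL} confirmed this in finite type.

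Excluding affine cellularity is harder than excluding cellularity. The algebras $B_j$ are arbitrary, and already $k[x]$ has cell chains of every length. Moreover, the property does not pass to quotients. Zigzag algebras of types $D$ and $E$ are not cellular \cite{ET} and occur, up to Morita equivalence, as quotients of KLR algebras \cite{KM}, but this does not decide the question.

We work over an algebraically closed field of characteristic zero. The main result is the following classification.

\begin{Theox}[Theorem \ref{main}]\label{A}
For an indecomposable symmetrisable Cartan matrix $\Gamma$ and generic parameters, the following are equivalent.
\begin{enumerate}
\item[(a)] All KLR algebras $R(\alpha)$ of type $\Gamma$ are affine cellular.
\item[(b)] They are all graded affine cellular.
\item[(c)] $\Gamma$ is of finite type or of type $A_n^{(1)}$.
\end{enumerate}
In every affine type other than $A_n^{(1)}$, condition (a) fails for all parameters.
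\end{Theox}

In (a), any involution and any cell chain are allowed. The obstruction concerns perfect complexes with cohomology of finite length over a strict localisation of $A$. We call them elliptic, by analogy with the Euler--Poincar\'e pairing for $p$-adic groups \cite{Re}. In the next three statements, $A$ is affine cellular and finite over an affine central subalgebra.

\begin{Theox}[special case of Theorem \ref{squares}]\label{B}
At every prime of the centre, the lattice of elliptic classes embeds isometrically into a standard lattice $\ZZ^N$. Every integral linear form on the local Grothendieck group of projective modules extends along this embedding, compatibly with the Galois action.
\end{Theox}

This is a local substitute for the factorisation of the Cartan matrix of a cellular algebra. From that factorisation Koenig and Xi \cite{KX99} deduced that a cellular algebra of finite global dimension is quasi-hereditary. In the affine case, \cite{KX12} and \cite{Kl} give sufficient conditions for finite global dimension. The comparison of the spectra of $A$ and $\hat A$ in \cite{CKL} requires idempotent layers. We start from finite global dimension instead. Theorem \ref{B} then singles out certain irreducible components of the schemes $\Spec B_j$, which we call essential.

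\begin{Theox}[Theorem \ref{canonical}]\label{C}
Suppose that $A$ has finite global dimension. Let $\hat A_{\mathrm{ess}}$ be the product of the matrix algebras over the normalised essential components. Then $A\to\hat A_{\mathrm{ess}}$ induces an isomorphism of Grothendieck groups of finite dimensional modules. Up to Morita equivalence, $\hat A_{\mathrm{ess}}$ is independent of the cell chain.
\end{Theox}

Call a cell chain \emph{hereditary} if all layers are idempotent and all $B_j$ are regular.

\begin{Theox}[Corollary \ref{criterion} and Proposition \ref{example}]\label{D}
A cell chain is hereditary if and only if $A$ has finite global dimension and all components are essential. A flat specialisation of a generically hereditary chain is hereditary if and only if the specialised algebra has finite global dimension. However, there is an affine cellular algebra of finite global dimension, free of rank $13$ over $k[x]$, that has no non-zero idempotent affine cell ideal.
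\end{Theox}

The proof of Theorem \ref{A} uses Webster's unfurling \cite{W1} and the $R$-matrices of Kang, Kashiwara and Kim \cite{KKK}. In type $A_n^{(1)}$ it deforms the known stratification of quiver Schur algebras \cite{SW,Ka,Mc}. Mathas and Tubbenhauer \cite{MT} give affine cellular bases for weighted KLRW algebras of affine types $A$ and $C$, using a definition formulated in terms of bases. By Theorem \ref{A}, those of type $C$ cannot yield cell chains of all $R(\alpha)$ in the sense of Definition \ref{def}. We do not treat positive characteristic. Special parameters also remain open in some types, for instance the standard parameters for the Kronecker quiver with three arrows.

\section{Euler forms for affine cellular algebras}

Throughout, $k$ is an algebraically closed field of characteristic zero. In this section we localise cell chains and prove Theorem \ref{B}. We use the definition as stated in \cite{KX12} and \cite{CKL}.

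\begin{definition}\label{def}
Let $A$ be a $k$-algebra with an involution $*$. An ideal $J=J^*$ is an \emph{affine cell ideal} if there are an affine commutative algebra $B$, an $A$-$B$-bimodule $\Delta$ that is free of finite rank over $B$, and a bimodule isomorphism
\[J\cong\Delta\otimes_B\Delta'.\]
Here $\Delta'$ is the $B$-module $\Delta$, on which $a\in A$ acts from the right as $a^*$ acts from the left. In a suitable basis, $*$ is required to act on $J$ as transposition combined with an involution $\sigma$ of $B$. A \emph{cell chain} is a chain $0=J_0\subset\dots\subset J_n=A$ in which each $J_j/J_{j-1}$ is an affine cell ideal of $A/J_{j-1}$. If one exists, $A$ is \emph{affine cellular}.
\end{definition}

We write $B_j,\Delta_j,\Delta_j'$ for the data of the $j$-th layer. Its multiplication is given by a pairing $\psi_j:\Delta_j'\otimes_A\Delta_j\to B_j$, whose matrix is the swich matrix.

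Fix a cell chain, and assume that $A$ is a finite module over an affine central subalgebra $Z$. An element of $Z$ acts on a layer by one matrix from the left and by another from the right. These actions agree, so both matrices are the same scalar. Thus every $B_j$ is a finite $Z$-algebra.

A \emph{point} is a homomorphism $\chi:Z\to K$ into an algebraic closure of the residue field of a prime of $Z$. Let $O$ be the strict henselisation of $Z$ at $\chi$. The algebra $A_\chi=A\otimes_ZO$ is Noetherian and semiperfect. Let $P(\chi)$ and $G(\chi)$ be its Grothendieck groups of finitely generated projective modules and of modules of finite length. They are dual to each other through the length of $\Hom$ over $O$.

Let $Y(\chi)$ be the finite set of all homomorphisms $y:B_j\to K$ extending $\chi$, for all $j$. These index the local factors $B_y$ of the algebras $B_j\otimes_ZO$. By flatness, $A_\chi$ has a chain of ideals with layers
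\[\Delta_y\otimes_{B_y}\Delta'_y,\qquad y\in Y(\chi).\]
Denote the fibres at $y$ by $\Delta(y)$, $\Delta'(y)$ and $\psi(y)$. For a projective module $P$ put
\[d_y(P)=\dim_K\Hom(P,\Delta(y)).\]
This is the rank of the free $B_y$-module $\Hom(P,\Delta_y)$.

\begin{lemma}\label{basic}
(a) The classes $[\Delta(y)]$ with $\psi(y)\ne0$ form a basis of $G(\chi)$.

(b) The free $B_y$-module $\Delta_y'\otimes_{A_\chi}P$ has rank $d_y(P)$.
\end{lemma}

\begin{proof}
Apply the classification of simple modules in \cite[Section 3]{KX12} to $A\otimes_kK$. The simple modules are the pairwise non-isomorphic images $L(y)$ of the non-zero maps
\[\psi(y):\Delta(y)\to\Hom_K(\Delta'(y),K).\]
If $y$ belongs to the $j$-th layer, then $J_j$ annihilates the kernel of this map, but not $L(y)$. Hence the other composition factors of $\Delta(y)$ belong to later layers. This gives (a).

Let $M^\#$ be the $K$-dual of $M$, made into a left module by $*$. The target of $\psi(y)$ is $\Delta(y)^\#$, so $L(y)^\#$ is a composition factor of $\Delta(y)$. It is not annihilated by $J_j=J_j^*$, and therefore it is $L(y)$. Thus all simple modules are self-dual. It follows that $\Delta(y)$ and $\Hom_K(\Delta'(y),K)$ have the same composition factors for every $y$, which is (b).
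\end{proof}

A bounded complex $X$ of finitely generated projective $A_\chi$-modules is \emph{elliptic} if its cohomology has finite length. The classes of elliptic complexes form a subgroup $E(\chi)$ of $P(\chi)$. For a perfect complex $X'$ and an elliptic complex $X$ put
\[\langle X',X\rangle=\sum_r(-1)^r\operatorname{length}_O H^r\Hom(X',X).\]
Call $y\in Y(\chi)$ \emph{isolated} if $B_y$ is Artinian, and then let $m_y$ be its length. Equivalently, the kernel of $y$ is a minimal prime of $B_j$.

\begin{theorem}[Theorem \ref{B}]\label{squares}
(a) Let $x,x'\in E(\chi)$. Then $d_y(x)=0$ unless $y$ is isolated, and
\[\langle x',x\rangle=\sum_{y\ \mathrm{isolated}}m_y\,d_y(x')\,d_y(x).\]
Listing each $d_y$ exactly $m_y$ times thus gives an isometric embedding $\iota:E(\chi)\to\ZZ^N$.

(b) Let $g$ be an automorphism of $K$ with $g\chi=\chi$. Then $g$ acts on $P(\chi)$, and $\iota$ is equivariant for a permutation of the coordinates of $\ZZ^N$. For every $g$-invariant linear form $\lambda:P(\chi)\to\ZZ$ there is a $g$-invariant linear form $\lambda':\ZZ^N\to\ZZ$ with $\lambda=\lambda'\iota$ on $E(\chi)$.
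\end{theorem}

\begin{proof}
(a) Represent $x,x'$ by elliptic complexes $X,X'$. The cell chain filters $\Hom(X',X)$ with subquotients $C_y'\otimes_{B_y}C_y$, where
\[C_y'=\Hom(X',\Delta_y),\qquad C_y=\Delta'_y\otimes_{A_\chi}X.\]
These are bounded complexes of free $B_y$-modules. By Lemma \ref{basic}(b), the alternating sums of their ranks are $d_y(x')$ and $d_y(x)$. At every non-maximal prime of $O$, the complexes $X$ and $X'$ are contractible, and hence so are $C_y$ and $C_y'$. If $y$ is not isolated, localising at a non-maximal prime of $B_y$ gives $d_y(x)=d_y(x')=0$.

Filtering $C'_y$ by its terms shows that the Euler characteristic of $C_y'\otimes C_y$ is $d_y(x')$ times that of $C_y$. This is zero if $y$ is not isolated, and $m_yd_y(x')d_y(x)$ otherwise. Injectivity of $\iota$ follows from Lemma \ref{basic}(a).

(b) The automorphism $g$ acts on $O$ and permutes $Y(\chi)$. It preserves the numbers $m_y$ and the condition $\psi(y)\neq0$. Let it send the $l$-th copy of $y$ to the $l$-th copy of $gy$. By Lemma \ref{basic}(a) there are unique integers $c_y$, vanishing whenever $\psi(y)=0$, with $\lambda=\sum c_yd_y$. Uniqueness gives $c_{gy}=c_y$. Let $\lambda'$ have coefficient $c_y$ at the first copy of each isolated $y$, and zero elsewhere.
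\end{proof}

Taking $g=1$ in (b) shows that for every prime number $p$,
\begin{equation}\label{prim}
\iota(x)\in p\ZZ^N\quad\Longrightarrow\quad x\in pP(\chi).
\end{equation}

\section{The asymptotic algebra in finite global dimension}

This section proves Theorem \ref{C} and the positive statements of Theorem \ref{D}. It is not needed for Theorem \ref{A}.

Assume that $A$ has finite global dimension. Then so has each $A_\chi$. Indeed, in characteristic zero its simple modules are direct summands of flat base changes of simple modules over a localisation of $A$. So every finitely generated $A_\chi$-module has a class in $P(\chi)$. Tensoring the cell chain with projective modules gives
\begin{equation}\label{expand}
x=\sum_{y\in Y(\chi)}d_y(x)[\Delta_y]\qquad\text{for all }x\in P(\chi).
\end{equation}

\begin{lemma}\label{orth}
Let $y$ be isolated. Either $[\Delta(y)]=0$ in $P(\chi)$, or $m_y=1$ and $d_w([\Delta(y)])=\delta_{yw}$ for all $w\in Y(\chi)$. The classes of the second kind form an orthonormal basis of $E(\chi)$.
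\end{lemma}

\begin{proof}
Put $x=[\Delta(y)]\in E(\chi)$. By definition $\langle x,x\rangle=d_y(x)$, so Theorem \ref{squares} gives
\[d_y(x)=\sum_{w\ \mathrm{isolated}}m_wd_w(x)^2.\]
The integral solutions of this equation are the two stated ones. The non-zero classes are therefore orthonormal, and they span $E(\chi)$ by \eqref{expand}.
\end{proof}

An irreducible component of $\Spec B_j$ is called \emph{essential} if the second alternative holds at its geometric generic points. Let $\cY$ be the disjoint union of the normalisations $\Spec C$ of all essential components of all layers. Put
\[\hat A_{\mathrm{ess}}=\prod_C\End_C(\Delta_j\otimes_{B_j}C).\]
The action on the cell modules gives a homomorphism $A\to\hat A_{\mathrm{ess}}$. Let $\cY(\chi)$ be the set of $K$-points of $\cY$ over $\chi$. For $\eta\in\cY(\chi)$, define $\Delta(\eta)$ and $d_\eta$ by means of the image of $\eta$ in $Y(\chi)$.

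\begin{theorem}[Theorem \ref{C}]\label{canonical}
For every point $\chi$, the classes $[\Delta(\eta)]$ with $\eta\in\cY(\chi)$ form a basis of $G(\chi)$. As a scheme over $\Spec Z$, the variety $\cY$ depends neither on the cell chain nor on the involution.
\end{theorem}

\begin{proof}
We show that $d=(d_\eta):P(\chi)\to\ZZ^{\cY(\chi)}$ is bijective. A prime $\fq$ of $O$ gives a point $\chi'$ and a base change map $P(\chi)\to P(\chi')$. Since $d_y$ is the rank of a free $B_y$-module, it can be computed after this base change, at any point of $\Spec B_y$ over $\chi'$.

The local factors $C_\eta$ of the algebras $C\otimes_ZO$ are normal, hence domains. Let $\fq_\eta$ be the kernel of $O\to C_\eta$, and put $M_\eta=\Delta_j\otimes_{B_j}C_\eta$. We compute $d_\eta([M_\theta])$ at a geometric generic point $y'$ of $C_\eta$. It vanishes unless $\fq_\theta\subseteq\fq_\eta$. If $\fq_\theta=\fq_\eta$, the base change of $M_\theta$ is the direct sum of the $\Delta(w)$, where $w$ runs through the geometric generic points of $C_\theta$ over $\chi'$. The point $y'$ is among them exactly when $\theta=\eta$. So $d_\eta([M_\theta])=\delta_{\eta\theta}$ in this case, by Lemma \ref{orth}. The matrix $(d_\eta([M_\theta]))$ is therefore unitriangular, and $d$ is surjective.

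For injectivity, use induction on $\dim O$. Suppose $d(x)=0$. The same then holds for the image of $x$ at every non-maximal prime, so these images vanish by induction. Hence $d_y(x)=0$ for all non-isolated $y$. For isolated $y$, either $y$ is essential and $d_y(x)=0$, or $[\Delta_y]=m_y[\Delta(y)]=0$. Now \eqref{expand} gives $x=0$.

By Lemma \ref{orth}, the essential isolated points over $\chi$ correspond, Galois equivariantly, to the pairs $\pm x$ of vectors of norm one in $E(\chi)$. This Galois set depends only on $A$. It determines the function fields of the components of $\cY$ whose generic point lies over $\ker\chi$. These components are normal and finite over $\Spec Z$, so they are determined by their function fields.
\end{proof}

We now drop the assumption on global dimension. The next lemma is the usual argument for heredity ideals; compare \cite[Section 4]{KX12}.

\begin{lemma}\label{idem}
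Let $J=\Delta\otimes_B\Delta'$ be an idempotent affine cell ideal of $A$. Then $\Delta$ is projective with endomorphism ring $B$. Moreover, $A$ has finite global dimension if and only if both $A/J$ and $B$ have.
\end{lemma}

\begin{proof}
Idempotence means that $\psi:\Delta'\otimes_A\Delta\to B$ is surjective. By Morita theory, $\psi$ is then bijective, $\Delta$ and $\Delta'$ are projective over $A$, and $\End_A(\Delta)=B$. As $J$ is idempotent and projective, Ext groups between $A/J$-modules agree over $A$ and over $A/J$. The exact functor $\Delta'\otimes_A-$ preserves projectives and sends $\Delta\otimes_BM$ to $M$. So finite global dimension passes to $A/J$ and to $B$.

Conversely, the kernel and cokernel of $\Delta\otimes_B\Delta'\otimes_AM\to M$ are $A/J$-modules. Their projective dimensions over $A$ are at most $\operatorname{gl.dim}A/J+1$. That of the source is at most $\operatorname{gl.dim}B$.
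\end{proof}

\begin{corollary}\label{criterion}
(a) The cell chain is hereditary if and only if $A$ has finite global dimension and all components are essential.

(b) Let $t\in Z$ be a non-zero-divisor on every $B_j$, and suppose that the chain of $A[t^{-1}]$ is hereditary. Then $A/tA$ has finite global dimension if and only if its induced cell chain is hereditary.
\end{corollary}

\begin{proof}
(a) The layers are idempotent exactly when $\psi(y)\ne0$ for all $y$. By Lemma \ref{basic}, this means that $G(\chi)$ has rank $|Y(\chi)|$ for all $\chi$.

For a hereditary chain, $A$ has finite global dimension by Lemma \ref{idem}. Also $\cY(\chi)\subseteq Y(\chi)$, and Theorem \ref{canonical} forces equality. Conversely, if all components are essential, then $\cY(\chi)\to Y(\chi)$ is surjective. So $G(\chi)$ has rank at least $|Y(\chi)|$, and the layers are idempotent. The $B_j$ are regular by Lemma \ref{idem}.

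(b) Suppose that $A/tA$ has finite global dimension. Since $t$ is a non-zero-divisor on $A$, the projective dimensions of all simple $A$-modules are bounded. Thus $A$ has finite global dimension. No generic point of a $B_j$ lies over $t=0$, so all components are essential by (a) applied to $A[t^{-1}]$. By (a), the layers of $A$ are idempotent, and hence so are those of $A/tA$. Lemma \ref{idem} gives the regularity of the $B_j/tB_j$, and also the converse.
\end{proof}

For a finite dimensional algebra of finite global dimension, no non-zero module has class zero. All components are then essential, and (a) recovers the criterion of \cite{KX99}.

\section{Euler forms of KLR algebras}

In this section we compute Euler forms of KLR algebras and find two configurations that contradict Theorem \ref{squares}.

Let $\Gamma=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix, with positive integers $n_i$ such that $n_ia_{ij}=n_ja_{ji}$. The \emph{parameters} are polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ for $i\neq j$. They are homogeneous for $\deg u=2n_i$ and $\deg v=2n_j$, and the coefficients of $u^{-a_{ij}}$ and $v^{-a_{ji}}$ are non-zero. Fix a total order on $I$. The parameters are \emph{generic} if the coefficients of the $Q_{ij}$ with $i<j$ are algebraically independent over $\QQ$.

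Let $\alpha\in\mathbb N I$ have height $n$, and put $\Pol=\bigoplus_\nu k[x_1,\dots,x_n]e(\nu)$, where $\nu$ runs through the words of weight $\alpha$. By \cite{KhL,Ro}, the KLR algebra $R(\alpha)$ is the algebra of operators on $\Pol$ generated by $\Pol$ and by
\[\tau_re(\nu)=\begin{cases}
(x_r-x_{r+1})^{-1}(s_r-1)e(\nu)&\text{if }\nu_r=\nu_{r+1},\\
s_re(\nu)&\text{if }\nu_r<\nu_{r+1},\\
s_rQ_{\nu_r\nu_{r+1}}(x_r,x_{r+1})e(\nu)&\text{if }\nu_r>\nu_{r+1}.
\end{cases}\]
It is finite over its centre $Z=\Pol^{S_n}$.

Up to a scalar, $Q_{ij}$ is a product of $\gcd(a_{ij},a_{ji})$ binomials $u^a-\gamma v^b$, with $a,b$ coprime and $an_i=bn_j$. Following \cite{W1}, the \emph{unfurled graph} $\tilde\Gamma$ has vertex set $I\times k^\times$. It has one edge between $(i,c)$ and $(j,c')$ for each of these factors that vanishes at $(c,c')$. The group $\mu$ of roots of unity acts on it by $\zeta(i,c)=(i,\zeta^{n_i}c)$.

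Let $\Theta$ be a finite full subgraph of $\tilde\Gamma$ without multiple edges. Let $R^\Theta(\beta)$ be its KLR algebra of weight $\beta$, with the standard parameters $\pm(u-v)$, and let $\alpha\in\mathbb NI$ be the image of $\beta$. Take $K=\overline{k(z)}$. Let $\tilde\chi$ be the point of the centre of $R^\Theta(\beta)$ at which all variables $\tilde x_r$ equal $z$. Substituting $x_r=c\tilde x_r^{n_i}$ on strands labelled $(i,c)$ maps $\tilde\chi$ to a point $\chi$ of $Z$. The following is a local form of the isomorphism in \cite{W1}.

\begin{lemma}\label{unfurl}
There is an isomorphism $R(\alpha)_\chi\cong R^\Theta(\beta)_{\tilde\chi}$. If $\zeta\in\mu$ preserves $\beta$, then every $k$-automorphism $g$ of $K$ with $g(z)=\zeta z$ fixes $\chi$. It sends $e(\nu)$ to $e(\zeta\nu)$ for each word $\nu$ in the vertices of $\Theta$.
\end{lemma}

\begin{proof}
We have $z\neq0$, and distinct vertices over the same $i$ give distinct values $cz^{n_i}$. So the substitution is \'etale at $\tilde\chi$. It identifies the two rings $O$, and also the two modules $\Pol\otimes O$, whose local factors are indexed by the words of weight $\beta$. This description gives the action of $g$.

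Order the vertices of $\Theta$ compatibly with $I$, and compare the generators on each factor. If two neighbouring letters lie over $i\ne j$, then $Q_{ij}$ is a unit times $\tilde x_r-\tilde x_{r+1}$ or a unit, according as the letters are joined or not. If the letters are equal, then $x_r-x_{r+1}$ is a unit times $\tilde x_r-\tilde x_{r+1}$. If they are distinct and lie over the same $i$, then $x_r-x_{r+1}$ is a unit, and $\tau_r$ may be replaced by $s_r$. So the two algebras of operators coincide.
\end{proof}

For the rest of this section, $i$ and $j$ denote vertices of $\Theta$. Let $e_i,h_i,f_i$ be the Chevalley generators of its Kac--Moody algebra. Let $\fn_\ZZ$ be the Lie ring generated by the $e_i$, and let $U_\ZZ^+$ be the ring generated by their divided powers.

By \cite{KhL}, the graded projective modules over the algebras $R^\Theta(\beta)$ categorify Lusztig's algebra $\mathbf f$. The module $R^\Theta(\beta)e(\nu)$ has class $\theta_\nu=\theta_{\nu_1}\cdots\theta_{\nu_n}$, and $(\theta_\nu,[P])$ is the graded dimension of $e(\nu)P$. Translating all $\tilde x_r$ by $z$ is an automorphism over $K$. It deforms the graded simple modules, which are absolutely simple, into the simple modules at $\tilde\chi$. Hence
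\[P(\chi)=(U_\ZZ^+)_\beta.\]

\begin{proposition}\label{form}
Every $x\in\fn_\ZZ$ of weight $\beta$ lies in $E(\chi)$. For the elliptic representatives constructed below, the Euler form on $\fn_\ZZ$ is the contravariant form:
\[\langle e_i,e_i\rangle=1,\qquad\langle u,[e_i,x]\rangle=\langle[f_i,u],x\rangle\quad(u,x\in\fn_\ZZ).\]
\end{proposition}

\begin{proof}
Call the line on which all variables are equal the diagonal. We represent each iterated bracket $[e_{i_1},[e_{i_2},\dots]]$ by a graded perfect complex with cohomology supported on the diagonal. For $e_i$ take the regular module $E_i=k[\tilde x]$, which has norm one.

By \cite[Section 1]{KKK} there are natural homogeneous maps $M\circ E_i\to E_i\circ M$ and $E_i\circ M\to M\circ E_i$ between induction products. Both composites are induced by multiplication by $\pm\prod_r(\tilde x-\tilde x_r)$, taken over the strands of $M$ whose label is joined to $i$. If $M$ is supported on its diagonal, both maps are therefore invertible off the diagonal. Induction is exact. So if $X$ represents $x$, the cone of $X\circ E_i\to E_i\circ X$ represents $[e_i,x]$. Its graded class is $\theta_i[X]-q^c[X]\theta_i$ for some $c\in\ZZ$.

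The diagonal has coordinate ring $k[z]$ with $\deg z=2$. The length of a graded module at its generic point is thus the value at $q=1$ of $1-q^2$ times the graded dimension. Consequently
\begin{equation}\label{limit}
\langle u,x\rangle=\big((1-q^2)(\tilde u,[X])\big)\big|_{q=1}
\end{equation}
for every combination $\tilde u$ of words that is regular at $q=1$ and specialises to $u$.

For a word $\nu$ with $\nu_r=i$, let $l_r$ and $m_r$ be the inner products of $\alpha_i$ with the weights of the parts of $\nu$ before and after position $r$. The defining recursion of Lusztig's form gives
\[(\theta_\nu,\ \theta_i[X]-q^c[X]\theta_i)=\sum_{r:\,\nu_r=i}\frac{q^{-l_r}-q^{c-m_r}}{1-q^2}\,(\theta_{\nu\setminus r},[X]).\]
At $q=1$ the fraction equals $-m_r+\kappa$, where $\kappa=(l_r+m_r+c)/2$ depends only on the weight of $\nu$. On the other hand,
\[[f_i,e_\nu]=\sum_{r:\,\nu_r=i}e_{\nu\setminus r}(-m_r-h_i).\]
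The derivation $e_\nu\mapsto\sum_{r:\,\nu_r=i}e_{\nu\setminus r}$ kills Lie polynomials of height at least two. So the terms involving $\kappa$ and $h_i$ vanish on $u$, and \eqref{limit} gives the recursion.
\end{proof}

For $p\in\{2,3\}$, a \emph{rotating theta graph} is a full subgraph of $\tilde\Gamma$ that consists of two vertices joined by $p$ paths of length at least two with disjoint interiors, such that some $\zeta\in\mu$ fixes the two vertices and permutes the paths cyclically.

\begin{proposition}\label{obstruction}
The algebra $R(\alpha)$ is not affine cellular in each of the following cases.
\begin{enumerate}
\item[(a)] $\Theta$ is of affine type $D$ or $E$, and $\beta$ is its null root $\delta$.
\item[(b)] $\Theta$ is a rotating theta graph, and $\beta$ is the sum of its simple roots.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there is a cell chain, and let $\iota$ be as in Theorem \ref{squares}.

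(a) Use the loop realisation, with $e_0=f_\vartheta\otimes t$ for the highest root $\vartheta$ of the finite diagram. For a vertex $j$ of that diagram, $\pm f_j\otimes t$ arises from $e_0$ by brackets $x\mapsto[e_i,x]$ with $[f_i,x]=0$ and $[h_i,x]=-x$. So it lies in $\fn_\ZZ$ and has norm one. Therefore $h_j\otimes t=[e_j,f_j\otimes t]$ lies in $E(\chi)$, and $\langle h_i\otimes t,h_j\otimes t\rangle=\alpha_j(h_i)$.

Let $j$ be the branch vertex of the finite diagram. After changing signs and order of coordinates, $\iota(h_j\otimes t)=\varepsilon_1+\varepsilon_2$. The three neighbours of $j$ give mutually orthogonal vectors of norm two, each involving exactly one of $-\varepsilon_1,-\varepsilon_2$. Two of them, for neighbours $i,i'$, involve the same one, say $-\varepsilon_1$. By orthogonality they are $-\varepsilon_1\pm\varepsilon_l$ for some $l$. By \eqref{prim}, the element $(h_i+h_{i'})\otimes t$ is divisible by two in $U_\ZZ^+$.

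Now evaluate at $t=1$ in the fundamental module of highest weight $\omega_i$. The ring $U_\ZZ^+$ preserves an admissible lattice, and our element acts on the highest weight vector by $1$. This is a contradiction.

(b) Let $a,b$ be the two fixed vertices, and let $b_1,\dots,b_p$ be the neighbours of $b$. Form an element $t$ by starting from $e_a$ and bracketing on the right with the generators along each path, stopping before $b$. Brackets on different paths commute, so their order is irrelevant. Omitting the bracket with $e_{b_r}$ gives $t_r$, and omitting those with $e_{b_r}$ and $e_{b_s}$ gives $t_{rs}$. Put
\[\xi=[t,e_b],\qquad w_r=[t_r,[e_{b_r},e_b]],\qquad u_r=[[t_r,e_b],e_{b_r}]=\xi-w_r.\]
The automorphism $g$ of Lemma \ref{unfurl} fixes $\xi$ and permutes the $w_r$ cyclically.

If $i$ lies outside the support of a multiplicity-free weight vector $x$ and has $m$ neighbours in it, then $[[x,e_i],f_i]=mx$. Hence $t,t_r,\xi,u_r$ have norms $1,1,p,2(p-1)$. Also $[w_r,f_b]=t$, and for $r\ne s$,
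\[[[w_r,f_{b_s}],f_b]=[t_{rs},e_{b_r}]=t_s.\]
Thus $\langle w_r,\xi\rangle=\langle w_r,u_s\rangle=1$, and it follows that
\[\langle\xi,\xi\rangle=\langle w_r,w_r\rangle=p,\qquad\langle w_r,\xi\rangle=1,\qquad\langle w_r,w_s\rangle=0\quad(r\neq s).\]

Since $\beta$ is multiplicity-free, $P(\chi)$ has a basis indexed by the acyclic orientations of $\Theta$: a word orients each edge from the earlier to the later letter. Let $\lambda$ be the coefficient of the orientation in which all paths run from $a$ to $b$. Then $\lambda$ is $g$-invariant and $\lambda(\xi)=1$. Reversing the edge between $b_1$ and $b$ gives an orientation with coefficient $-1$ in $w_1$ and coefficient $0$ in the other $w_r$. So $\sum w_r\notin pP(\chi)$.

Replace $g$ by a power with exponent prime to $p$, so that its order on $\ZZ^N$ is a power of $p$. As $p\le3$, the vector $\iota(\xi)$ has exactly $p$ non-zero coordinates. These are permuted cyclically by $g$, or they are all fixed. In the first case every invariant linear form takes a value divisible by $p$ on $\iota(\xi)$. This contradicts Theorem \ref{squares}(b).

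In the second case, all $\iota(w_r)$ have the same projection $w$ to these coordinates. Its norm $m$ is positive, since $\langle w_r,\xi\rangle=1$. The vectors $\iota(w_r)-w$ have norm $p-m$ and mutual inner products $-m$. So their sum has norm $p^2(1-m)$, which forces it to be zero. Then $\iota(\sum w_r)=pw$, contradicting \eqref{prim}.
\end{proof}

\section{Affine cellular KLR algebras}

This section proves Theorem \ref{A}. We first locate the configurations of Proposition \ref{obstruction}, and then construct cell chains in type $A_n^{(1)}$.

A \emph{valued tree} is a finite tree $T$ with a positive integer $n_x$ at each vertex. An edge $xx'$ determines coprime positive integers $a,b$ with $an_x=bn_{x'}$. Setting $a_{xx'}=-a$ and $a_{x'x}=-b$ defines a Cartan matrix. Let $\tilde T$ be the graph on $T\times\mu$ in which $(x,\omega)$ and $(x',\omega')$ are joined if $xx'$ is an edge and $\omega^a=\omega'^{\,b}$. The group $\mu$ acts as before.

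\begin{lemma}\label{trees}
If $T$ is not of finite type, then $\tilde T$ contains a full subgraph of affine type $D$ or $E$, or a rotating theta graph.
\end{lemma}

\begin{proof}
The graph $\tilde T$ is bipartite, so a vertex of degree at least four gives $D_4^{(1)}$. We may therefore assume that $a,b\le3$ on every edge. An edge with $\{a,b\}=\{2,3\}$ gives the complete bipartite graph $K_{2,3}$, which is a rotating theta graph with $p=3$. So assume that on each edge one of $n_x,n_{x'}$ divides the other.

Suppose $T$ contains a path with values $mn,n,\dots,n,m'n$, where $m\ge m'\ge2$. Take the connected component of its preimage containing the vertices with $\omega=1$. If $m=m'$, it consists of one vertex over each end, joined by $m$ paths. If $(m,m')=(3,2)$, it consists of two vertices over the first end, joined by three paths. In both cases it is rotated by any $\zeta$ for which $\zeta^n$ has order $m$.

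Otherwise, choose a root $x_0$ of $T$ with maximal value. The values never increase along paths leaving $x_0$. So each vertex of $\tilde T$ not over $x_0$ has exactly one neighbour in the direction of $x_0$. The component of $(x_0,1)$ is therefore a finite tree. Its Cartan matrix acts on functions pulled back from $T$ as the transposed Cartan matrix of $T$. The latter is not of finite type, so it sends some positive vector to a non-positive one \cite[Theorem 4.3]{Kac}. Thus the component is not a Dynkin diagram, and it contains an affine diagram of type $D$ or $E$.
\end{proof}

\begin{lemma}\label{covers}
The graph $\tilde\Gamma$ contains $\tilde T$ as a $\mu$-stable full subgraph, for some valued tree $T$ not of finite type, in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ has a full subdiagram, not of finite type, which is a tree with $a_{ij},a_{ji}$ coprime on every edge.
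\item[(b)] $\Gamma$ is indecomposable, neither of finite type nor of type $A_n^{(1)}$, and the parameters are generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Moving along the tree, choose $c_i\in k^\times$ such that the binomial of each edge vanishes at $(c_i,c_j)$. The vertices $(i,\omega c_i)$ with $\omega\in\mu$ span a copy of $\tilde T$.

(b) Let $\Gamma'$ be the multigraph on $I$ with one edge for each binomial factor $u^a-\gamma v^b$. The group $k^\times/\mu$ is a $\QQ$-vector space. The map $(i,c)\mapsto(i,c^{1/n_i}\bmod\mu)$ sends $\tilde\Gamma$ onto a covering graph of $\Gamma'$, in which each edge shifts the second coordinate by a non-zero rational power of its $\gamma$. The numbers $\gamma$ are multiplicatively independent. So a connected component $H$ of this covering is the maximal abelian cover of $\Gamma'$. By the argument in (a), the preimage of a finite full subtree $T$ of $H$ is $\tilde T$. It remains to find such a $T$ that is not of finite type.

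If $\Gamma'$ is a tree, take $T=H$. Otherwise $H$ has an infinite group of deck transformations. If $H$ has no branch vertex, it is a line. Its values are not constant, because $\Gamma$ is not of type $A_n^{(1)}$. A long segment then contains two multiple bonds and is not of finite type.

If $H$ has branch vertices, choose two at minimal distance $\ell\geq1$. Take a shortest path between them, whose interior vertices have degree two, and two further neighbours of each end. We claim that these vertices span a full subtree with two branch vertices, which is then not of finite type. Any coincidence or additional edge gives a cycle of length at most three, or a second path of length at most three between the two ends. In the latter case $\ell\le3$ and there is a cycle of length at most $\ell+3$.

A cycle in $H$ maps onto a subgraph of $\Gamma'$ with first Betti number at least two, and traverses each of its edges at least twice. As $\Gamma'$ has no loops, the cycle has length at least six. Equality requires three parallel edges, in which case $\ell=1$. This excludes both possibilities.
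\end{proof}

\begin{proposition}\label{typeA}
In type $A_n^{(1)}$, all $R(\alpha)$ are graded affine cellular for generic parameters, and also for the standard parameters.
\end{proposition}

\begin{proof}
Orient the diagram cyclically. After rescaling, $Q_{ij}$ is the product of the factors $x_{\mathrm{head}}-c\,x_{\mathrm{tail}}$ over the arrows between $i$ and $j$. Here $c$ is transcendental or $c=1$. Both cases arise by base change from the local ring $D=\QQ[c]_{(c-1)}$, over which we work.

Consider Webster's weighted KLR algebra with all weights equal to one. For each sequence $\mathbf a=(\beta_1,\dots,\beta_l)$ of non-zero weights with sum $\alpha$, take a loading that consists of small, widely separated clusters of these weights. Let $S$ be the truncation to these loadings. We use the following facts from \cite{W2}.
\begin{itemize}
\item $S$ is graded and bounded below, and its components are free of finite rank over $D$. Reflection of diagrams is an involution fixing dots and idempotents.
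\item $R(\alpha)=eSe$, where $e$ selects the loadings whose clusters are single strands.
\item $S/(c-1)S$ is the convolution algebra $H_*^G(X\times_{\mathcal N}X;\QQ)$. Here $G=\prod_iGL_{\alpha_i}$ acts on the variety $\mathcal N$ of nilpotent representations, and $X=\bigsqcup X_{\mathbf a}$. A point of $X_{\mathbf a}$ is a representation $M$, a flag $F$ of type $\mathbf a$ with $MF_r\subseteq F_{r-1}$, and a complete flag in each $(F_r/F_{r-1})_i$.
\end{itemize}
Group the strands of $\mathbf a$ by cluster and label. Let $w_{\mathbf a}$ be the product of the longest crossings in these groups, and let $\Lambda_{\mathbf a}$ be the ring of polynomials in the dots that are symmetric in each group. By the nil-Hecke relations, $w_{\mathbf a}=w_{\mathbf a}^*$ commutes with $\Lambda_{\mathbf a}$, and $w_{\mathbf a}\in w_{\mathbf a}Sw_{\mathbf a}$.

The orbit of $M\in\mathcal N$ is determined by the dimension vectors of the spaces $\ker M^r$. Number the orbits $\mathcal O_1,\dots,\mathcal O_m$ so that larger kernels come first. Let $\mathbf a_j$ be the type of the kernel flag on $\mathcal O_j$, and let $J_j$ be the ideal generated by $w_{\mathbf a_1},\dots,w_{\mathbf a_j}$. Write $\bar S=S/J_{j-1}$ and $w=w_{\mathbf a_j}$. We claim that $J_m=S$ and that
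\begin{enumerate}
\item[(i)] $\Lambda_{\mathbf a_j}$ surjects onto $B=\End_{\bar S}(\bar Sw)$;
\item[(ii)] $\bar Sw$ is free of finite rank over $B$;
\item[(iii)] the map $\bar Sw\otimes_Bw\bar S\to\bar S$, $sw\otimes ws'\mapsto sws'$, is injective.
\end{enumerate}

For $c=1$ this is the geometric stratification of \cite{Ka,Mc}, which we recall. Stabilisers are connected, and the fibres of $X\to\mathcal N$ have no odd homology \cite{SW}. So the orbits filter the convolution algebra, with layers $\Delta\otimes_B\Delta'$, where $B=H_G^*(\mathcal O_j)$ and $\Delta=H^G_*(X|_{\mathcal O_j})$ is free over $B$. Since $F_r\subseteq\ker M^r$, the variety $X_{\mathbf a_j}$ maps into the first $j$ orbits, and $F$ is the kernel flag over $\mathcal O_j$. Thus $X_{\mathbf a_j}|_{\mathcal O_j}$ is a bundle of flag varieties. If $\delta$ is its fundamental class, then $w=\pm\delta\otimes\delta$, and $\delta$ pairs to $\pm1$ with a polynomial multiple of itself. Hence $w$ generates the layer, and $\bar Sw\cong\Delta$ has endomorphism ring $B$.

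The ring $B$ is generated by the Chern classes of the multiplicity spaces of the indecomposable summands of $M$. In the representation ring of the stabiliser, each such space is a difference $(F_r/F_{r-1})_i-(F_{r+1}/F_r)_{i-1}$. This gives (i) and completes the case $c=1$.

Over $D$, assume by induction that $\bar S$ is free in each degree. Since $w\in w\bar Sw$, the modules $\bar Sw$ and $B$ are isomorphic to direct summands of $\bar S$ cut out by an idempotent. So they are free in each degree and commute with reduction modulo $c-1$. Nakayama's lemma, applied degree by degree, gives (i) and (ii). The map in (iii) is injective modulo $c-1$, hence split injective over $D$. This continues the induction, and $J_m=S$ follows in the same way.

The involution fixes $w$ and $\Lambda_{\mathbf a_j}$, so we have a graded cell chain with $\Delta=\bar Sw$ and $\sigma=\mathrm{id}$. Extend scalars to $k$ and truncate by $e$. Each $e\Delta$ is graded projective over the connected graded algebra $B$, hence free.
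\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{main}
Let $\Gamma$ be indecomposable and symmetrisable.
\begin{enumerate}
\item[(a)] For generic parameters, all $R(\alpha)$ are graded affine cellular if $\Gamma$ is of finite type or of type $A_n^{(1)}$. Otherwise some $R(\alpha)$ is not affine cellular with respect to any involution.
\item[(b)] If $\Gamma$ satisfies Lemma \ref{covers}(a), then for every choice of parameters some $R(\alpha)$ is not affine cellular. This includes all affine types other than $A_n^{(1)}$ and all simply laced trees that are not Dynkin diagrams.
\end{enumerate}
\end{theorem}

\begin{proof}
In finite type, all choices of parameters give isomorphic algebras, and these are graded affine cellular by \cite{KL}. Type $A_n^{(1)}$ is Proposition \ref{typeA}. The negative statements follow from Lemmas \ref{covers} and \ref{trees} and Proposition \ref{obstruction}.
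\end{proof}

\section{Examples and remarks}

We first work out the example announced in Theorem \ref{D}. Then we give small counterexamples to the conjecture of \cite{KLM} and comment on a variant of Definition \ref{def}.

\subsection{An explicit example}

Let $A$ be the $k[x]$-algebra given by a quiver with vertices $u,v$, arrows $p,q\in e_uAe_v$ and $p^*,q^*\in e_vAe_u$, and relations
\[p^*p=x^5e_v,\qquad p^*q=q^*p=0,\qquad qq^*=0.\]
Its fibre at $x=0$ is one of Green's algebras \cite{Gr}. Put $\epsilon=q^*q$. The only overlaps of relations are $p^*qq^*$ and $qq^*p$, and they reduce to zero in both ways. So $A$ has the $k[x]$-basis
\[e_u,\ e_v,\ p,\ p^*,\ q,\ q^*,\ pp^*,\ pq^*,\ qp^*,\ \epsilon,\ p\epsilon,\ \epsilon p^*,\ p\epsilon p^*.\]

\begin{proposition}\label{example}
The algebra $A$ is affine cellular and has global dimension at most five. It has no non-zero idempotent affine cell ideal, for any involution.
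\end{proposition}

\begin{proof}
Filtering by path length gives $\operatorname{gr}A=F[x]$, where $F=A/xA$ has quadratic monomial relations. The longest chain of overlapping relations is $p^*qq^*p$. So $F$ has global dimension four, and $A$ has global dimension at most five.

Let $I(a,b,c,d,f)$ be the $k[x]$-span of $\epsilon,p\epsilon,\epsilon p^*,p\epsilon p^*$ and
\[x^ae_u,\quad x^be_v,\quad x^cp,\ x^cp^*,\quad x^dq,\ x^dq^*,\quad x^fpp^*,\ x^fpq^*,\ x^fqp^*.\]
Multiplication by an arrow, on either side, maps it into $I(a',b',c',d',f')$ provided that
\[\min(a,b,f+5)\ge\max(c',d'),\qquad\min(c,d)\ge f',\qquad c+5\ge b'.\]
These inequalities hold for consecutive terms of the following sequence, and for each term with itself:
\begin{gather*}
(0,0,0,0,0),\ (1,0,0,0,0),\ (1,1,0,0,0),\ (2,2,1,0,0),\ (3,3,1,1,0),\\
(4,4,2,2,1),\ (5,5,3,3,2),\ (6,6,4,4,3),\ (7,7,5,5,4),\ (8,7,5,5,5).
\end{gather*}
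We obtain a descending chain of ideals on whose nine layers $x$ and all arrows act by zero. Up to powers of $x$, these layers have as bases the entries of
\[(e_u),\quad(e_v),\quad
\begin{pmatrix}e_u&p\\p^*&e_v\end{pmatrix},\quad
\begin{pmatrix}e_u&q\\q^*&e_v\end{pmatrix},\quad
\begin{pmatrix}pp^*&pq^*&p\\qp^*&e_u&q\\p^*&q^*&e_v\end{pmatrix},\quad
\begin{pmatrix}pp^*&pq^*\\qp^*&e_u\end{pmatrix},\]
where the fifth matrix occurs four times. The involution transposes each matrix. So these layers are cell ideals with $B=k$ and semisimple cell modules.

Put $h=x^5e_u-pp^*$, so that $p^*h=0$ and $q^*h=x^5q^*$. The last ideal $I(8,7,5,5,5)$ has as a $k[x]$-basis the entries of
\[\begin{pmatrix}x^5h&x^5q&x^5qp^*\\x^5q^*&\epsilon&\epsilon p^*\\x^5pq^*&p\epsilon&p\epsilon p^*\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x^8e_u&x^5p\\x^5p^*&x^7e_v\end{pmatrix}.\]
On the rows of the first matrix, the only non-zero products with arrows are $q^*\rho_1=x^5\rho_2$, $p\rho_2=\rho_3$ and $p^*\rho_3=x^5\rho_2$. On the rows of the second, modulo the span of the first, they are $p^*\rho_1=x^3\rho_2$ and $p\rho_2=x^2\rho_1$. The involution again transposes. This gives two layers with $B=k[x]$ and completes the cell chain.

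Suppose that $\Delta\otimes_B\Delta'$ is a non-zero idempotent affine cell ideal. Then $B$ is finite and torsion-free over $k[x]$, so it has a point $y$ over the point $\chi$ given by $x=0$. By Lemma \ref{idem}, $\Delta_y$ is projective with commutative local endomorphism ring $B_y$, over which it is free. Hence it is $A_\chi e_u$ or $A_\chi e_v$. The first is impossible, since $pq^*\cdot qp^*\ne0=qp^*\cdot pq^*$. The second is impossible, since $A_\chi e_v$ has rank five over $O$, while its endomorphism ring has rank two.
\end{proof}

Here $\hat A_{\mathrm{ess}}=M_3(k[x])\times M_2(k[x])$. Its decomposition matrix at $x=0$ is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This is unimodular, as Theorem \ref{canonical} requires, but no ordering makes it triangular.

\subsection{Small KLR algebras and twisted cell ideals}

In type $C_2^{(1)}$, Proposition \ref{obstruction}(b) applies to $R(\alpha_0+2\alpha_1+\alpha_2)$, which has four strands. In type $D_4^{(1)}$, Proposition \ref{obstruction}(a) applies to $R(\delta)$, which has six. Cell chains are stable under extension of scalars, so these algebras are not affine cellular over $\ZZ$ or over any field of characteristic zero.

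One may vary Definition \ref{def} by twisting the $B$-module structure of $\Delta'$ by $\sigma$. Our obstructions use the involution only through Lemma \ref{basic}(b), which can fail for this variant. It still holds when no swich determinant is a zero-divisor, the case studied in \cite{CKL}. Indeed, $\Delta$ and the dual of $\Delta'$ are then generically isomorphic and have the same traces.

It also holds for $R(\delta)$ in affine types $D$ and $E$ when the chain is graded and the $B_j$ are connected graded. Here the class of a fibre is determined by the ranks of the summands $e(\nu)\Delta$ and $\Delta'e(\nu)$. These ranks can be computed at the graded maximal ideal, which is fixed by $\sigma$, and there the proof of Lemma \ref{basic} applies. So these algebras have no such graded cell chains in the twisted sense either.

\end{document}
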